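\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\mathbf{s}}
\newcommand{\sbar}{\overline{\mathbf{s}}}
\newcommand{\MR}{M_{\mathbb{R}}}
\newcommand{\Mbar}{\overline{M}_{\mathbb{R}}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title[DT transformations via the numbers game]{Donaldson--Thomas transformations
of families of log Calabi--Yau surfaces via the numbers game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,D)$ be a generic positive Looijenga pair whose $\mathcal{X}$-cluster
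variety is not acyclic. Y.~Zhou proved that the Donaldson--Thomas transformation
of this variety is cluster, by an induction in type $\mathbf{D}$ and by computer
in type $\mathbf{E}$, and that a Weyl group element exchanges two distinct subfans
of the folded scattering diagram. We give a short proof by hand, with one
mechanism for all types. We follow a single tropical point, small on an octahedral
subquiver and large elsewhere. A sequence of six mutations acts on its large
coordinates as a move of the numbers game on a Dynkin diagram of type
$\mathbf{A}_1^{n-4}$, $\mathbf{A}_2$, $\mathbf{A}_3$ or $\mathbf{D}_4$. The
statement on subfans follows from the same computation and a Markov-type equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

A \emph{cluster variety} is a union of algebraic tori, glued by the mutations of
Fomin and Zelevinsky \cite{FZ}. Kontsevich and Soibelman \cite{KS} attach to it a
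formal automorphism, the \emph{Donaldson--Thomas transformation} $\DT$. One says
that $\DT$ is \emph{cluster} if it is a finite composition of mutations and a
permutation \cite{Ke,GS}. This property is a standard input for the construction
of canonical bases by Gross, Hacking, Keel and Kontsevich \cite{GHKK}.

The \emph{scattering diagram} of \cite{GHKK} contains two fans $\Delta^{+}$ and
$\Delta^{-}$, which grow out of the positive and the negative orthant. They
coincide when $\DT$ is cluster. When they differ and $\DT$ is still rational, they
give two atlases of tori on one variety. Zhou worked this out for the Markov
quiver in \cite{Z20}, and found further examples in \cite{Z19} by folding the
seeds of log Calabi--Yau surfaces. The purpose of this paper is to give simpler
proofs of the two main theorems of \cite{Z19}.

\subsection{Looijenga pairs and their quivers.}\label{sub:pairs}

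A \emph{Looijenga pair} $(Y,D)$ consists of a smooth projective surface and an
anticanonical cycle of rational curves. A toric model of a generic pair determines
a seed $\s$, and the cluster variety $\mathcal{X}_{\s}$ is, up to codimension $2$,
the universal family of $Y\setminus D$. The kernel $K$ of the skew form of $\s$ is
the lattice $D^{\perp}\subset\mathrm{Pic}(Y)$ orthogonal to the components of $D$
\cite[Section 5]{GHK}.

The pair is \emph{positive} if the intersection matrix of $D$ is not negative
semidefinite. By Mandel's classification \cite[Section 4]{Ma}, in the positive
non-acyclic cases we may take $Y$ to be the blowup of $\mathbb{P}^2$ at $a$, $b$
and $c$ points on the three sides of a triangle, where
\begin{equation}\label{eq:list}
(a,b,c)=
\begin{cases}
(2,2,n-2) & \text{if } D^{\perp}\simeq\mathbf{D}_n,\ n\geq4,\\
(2,3,n-3) & \text{if } D^{\perp}\simeq\mathbf{E}_n,\ n=6,7,8.
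\end{cases}
\end{equation}
The vertex set $I$ of the quiver $Q$ of $\s$ is then the union of three
\emph{blocks} $A,B,C$ of sizes $a,b,c$, and $Q$ is
\[
A\longrightarrow B\longrightarrow C\longrightarrow A.
\]
An arrow between two sets stands for one arrow from each vertex of the first to
each vertex of the second. Throughout the paper, $\s$ is one of these seeds.

\subsection{Main results.}

The first result is \cite[Theorem 1.1]{Z19}.

\begin{thm}[Theorem \ref{thm:DT}]\label{thm:intro1}
For every seed $\s$ in \eqref{eq:list}, the Donaldson--Thomas transformation of
$\mathcal{X}_{\s}$ is cluster.
\end{thm}

In type $\mathbf{D}_n$, Zhou's proof combines an induction on
$\mathbf{c}$-matrices, the folding of $\mathbf{g}$-matrices and the scattering
diagram of the Kronecker quiver. In type $\mathbf{E}_n$ it is a Sage computation,
with $152$ mutations for $\mathbf{E}_8$. The theorem can also be assembled from
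results on mutation equivalent quivers. In types
$\mathbf{E}_6,\mathbf{E}_7,\mathbf{E}_8$, Cecotti and Del Zotto \cite{CD} had
given maximal green sequences of lengths $24$, $36$ and $60$, the last two checked
with Keller's mutation applet. Muller's theorem on subquivers \cite{Mu} reduces
these three cases to $\mathbf{E}_8$; see \cite{DM} for recent computer-verified
sequences along these lines. Type $\mathbf{D}_n$ also follows from the work of Fu
and Geng \cite{FG} on weighted projective lines.

Our proof follows one vector instead of a matrix. Two vertices from each block
span an octahedron in $Q$. We put the number $1$ on these six vertices and a large
number on the others, and we need only make all the numbers negative by mutations.
One sequence of six mutations, the \emph{flip}, does the work. Two flips make the
octahedron negative. A flip at a vertex outside the octahedron acts on the large
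numbers, to leading order, as a move of Mozes's \emph{numbers game} \cite{Mo}. The
game is played on a set of isolated points or on a star with at most three leaves,
and it quickly ends. Meanwhile the octahedron has only undergone mutations of its
own, which can be undone at a bounded cost. The whole argument consists of Lemma
\ref{lem:criterion} and subsections \ref{sub:flip} and \ref{sub:DT}, and can be
read apart from the rest.

Folding each block to a point gives a seed $\sbar$ with three vertices. Let $W$ be
the Weyl group of $D^{\perp}$, and let $\omega$ be the fundamental weight of the
trivalent node of its Dynkin diagram. The second result is
\cite[Theorem 1.2]{Z19}, with a uniform description of the Weyl group element.

\begin{thm}[Theorem \ref{thm:fold}]\label{thm:intro2}
Let $w\in W$ satisfy $w\omega=-\omega$. For example, $w$ can be the longest
element, or the involution $\mathbf{w}$ of \cite{Z19}. The subfans
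$\Delta^{+}_{\sbar}$ and $\Delta^{-}_{\sbar}$ of the scattering diagram
$\fD_{\sbar}$ meet only at the origin. The action of $w$ on $\fD_{\s}$ induces an
involution of $\fD_{\sbar}$ which exchanges them. They define non-equivalent
atlases of cluster tori on the variety
$\tilde{\mathcal{A}}_{\mathrm{prin},\sbar}$ glued from both.
\end{thm}

We also recover the exact difference between $w$ and $\DT$ (Proposition
\ref{prop:w}).

The flip itself is due to Zhou: it is the element $\mathbf{w}_i$ used in
\cite{Z19} for type $\mathbf{D}_n$. What we add is its use in two different blocks
and its reading as a move of the numbers game. Making some coordinates large
resembles the decoupling of heavy particles in \cite[Section 3.5]{CD}. The
Markov-type invariant of Lemma \ref{lem:markov} is adapted from Beineke, Br\"ustle
and Hille \cite{BBH}. No result of \cite{Z19} is used.

\section{Preliminaries of labelled quivers}

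\subsection{Mutations and the Donaldson--Thomas transformation.}

Let $N=\mathbb{Z}^I$, with basis $(e_i)$, and let $N^{+}$ be the set of nonzero
vectors with nonnegative entries. The skew form $\{e_i,e_j\}$ is the number of
arrows $i\to j$ minus the number of arrows $j\to i$. We regard a point $m$ of
$\MR=\mathrm{Hom}(N,\mathbb{R})$ as a \emph{labelling} of the vertices by the
numbers $m_i=\langle e_i,m\rangle$.

\begin{defn}
The \emph{mutation} $\mu_k$ of a labelled quiver first changes the labels.
\begin{itemize}
\item If $m_k\geq0$, add $m_k$ to $m_j$ once for each arrow $k\to j$.
\item If $m_k\leq0$, add $m_k$ to $m_j$ once for each arrow $j\to k$.
\item Replace $m_k$ by $-m_k$.
\end{itemize}
It then changes the quiver as usual: add an arrow $i\to j$ for each path
$i\to k\to j$, reverse the arrows at $k$, and cancel $2$-cycles. A \emph{cluster
transformation} is a sequence of mutations and renamings of the vertices which
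takes $Q$ to itself.
\end{defn}

The rule for labels is the tropical $\mathcal{X}$-mutation, that is, the map $T_k$
of \cite{GHKK} in the coordinates of the two seeds.\footnote{The other tropical
sign convention replaces $\DT$ by its inverse, which does not affect either
theorem.} We use the following standard facts, valid for every quiver.

\begin{enumerate}
\item[(F1)] For each sequence of mutations there are vectors
$\mathbf{c}_j\in N^{+}\cup(-N^{+})$ such that every labelling $m\geq0$ is carried
to $(\langle\mathbf{c}_j,m\rangle)_{j\in I}$. This is the sign coherence of
$\mathbf{c}$-vectors \cite{DWZ,GHKK}.
\item[(F2)] If all $\mathbf{c}_j$ lie in $-N^{+}$, then after a renaming the final
quiver is the initial one and $\mathbf{c}_j=-e_j$ \cite[Section 2]{BDP}. The
resulting cluster transformation is $\DT$ (\cite[Theorem 6.5]{Ke}, \cite{GS}).
\item[(F3)] A cluster transformation is determined by its $\mathbf{c}$-vectors,
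that is, by its effect on positive labellings \cite{Ke,GS}.
\end{enumerate}

\begin{lem}\label{lem:criterion}
If a sequence of mutations and renamings carries one strictly positive labelling
to a strictly negative one, then it equals $\DT$ up to a renaming.
\end{lem}

\begin{proof}
Since $m>0$ and $\langle\mathbf{c}_j,m\rangle<0$, (F1) gives
$\mathbf{c}_j\in-N^{+}$ for all $j$. Apply (F2).
\end{proof}

We record one computation with $Q$. Let $k\in C$ and $C'=C\setminus\{k\}$.
Mutation at $k$ cancels all arrows from $A$ to $B$ and gives
\begin{equation}\label{eq:square}
A\longrightarrow k\longrightarrow B\longrightarrow C'\longrightarrow A.
\end{equation}
In this quiver no two vertices of $A\cup B$ are adjacent, so mutations at them
commute. Mutation at $i\in A$ gives $i$ the arrows of a vertex of $B$ and creates
arrows $C'\to k$. Mutation at $j\in B$ gives $j$ the arrows of a vertex of $A$ and
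creates arrows $k\to C'$. If we do both, the new arrows cancel, and exchanging the
names of $i$ and $j$ restores \eqref{eq:square}.

\subsection{Weyl groups and cluster transformations.}

Let $l$ be the class of a line and $E_i$ ($i\in I$) the exceptional classes. For
$(i,j,k)\in A\times B\times C$, the root $l-E_i-E_j-E_k\in D^{\perp}$ corresponds
to $e_i+e_j+e_k\in K$. Write $r_{ijk}$ for its reflection. The Dynkin diagram of
$W$ has one such reflection at the trivalent node, and its three arms generate the
group $\Pi=S_A\times S_B\times S_C$ of permutations within the blocks. The weight
$\omega\in\mathrm{Hom}(K,\mathbb{R})$ is the restriction to $K$ of the labelling
with all labels $1$. Its stabilizer in $W$ is $\Pi$ \cite[Section 1.12]{Hu}.

The action of $W$ considered in \cite{Z19} is the following one. Actions of this
kind are studied in general in \cite{MOT}; we include the short verification.

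\begin{lem}\label{lem:weyl}
The group $W$ acts by cluster transformations, with $\Pi$ acting by renamings and
\[
r_{ijk}=\mu_k\circ(i\,j)\circ\mu_i\circ\mu_j\circ\mu_k .
\]
The restriction $m\mapsto m|_K$ is $W$-equivariant.
\end{lem}

\begin{proof}
By \eqref{eq:square}, the right side is a cluster transformation. On a positive
labelling, it changes the labels $(x,y,z)$ of $i,j,k$ to $(-y,-z,-x)$, and it adds
$z$, $x$, $y$ to the other labels in $A$, $B$, $C$ respectively. This description
is cyclically symmetric in the blocks, and by (F3) so is the transformation.

The transformation commutes with the renamings in $\Pi$ that fix $i,j,k$. It also
equals $\mu_k\mu_j\,(i\,j)\,\mu_j\mu_k$, and $S_A$ commutes with $\mu_j\mu_k$.
Hence it satisfies the same relations with $S_A$ as the transposition $(i\,j)$
does. By cyclic symmetry, all the Coxeter relations hold.

The two linear pieces of $\mu_k$ differ by multiples of $\{e_k,\cdot\}$, which
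vanishes on $K$. So every cluster transformation acts linearly on $m|_K$. For
$r_{ijk}$, the description above shows that this linear map is the reflection in
$e_i+e_j+e_k$.
\end{proof}

\section{The combinatorics of folding}

This section is needed only for Theorem \ref{thm:intro2}.

\subsection{The folded seed and its two subfans.}

Let $q:N\to\overline{N}=\mathbb{Z}^3$ identify the basis vectors within each
block. The skew form is pulled back from $\overline{N}$. The seed $\sbar$ is the
standard basis of $\overline{N}$ with multipliers $a,b,c$. Its dual space
$\Mbar\subset\MR$ consists of the $\Pi$-invariant labellings, which we write as
triples $(x,y,z)$. Such a triple restricts to $(x+y+z)\,\omega$ on $K$.

A mutation of $\sbar$ acts on $\Mbar$ as a \emph{block mutation}, the product of
the mutations at all vertices of one block. Let $\mathcal{C}^{\pm}_{\sbar}$ be the
positive and negative orthants. The chambers of $\Delta^{\pm}_{\sbar}$ are the
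preimages of $\mathcal{C}^{\pm}_{\sbar}$ under sequences of block mutations.
Equivalently, they are the chambers of $\fD_{\sbar}$ that can be reached from
$\mathcal{C}^{\pm}_{\sbar}$ by crossing finitely many facets
\cite[Sections 1 and 2]{GHKK}.

\begin{lem}\label{lem:markov}
After any sequence of block mutations, the quiver is an oriented triangle of
blocks, with positive arrow multiplicities $\kappa_1,\kappa_2,\kappa_3$ on the
sides opposite to $A,B,C$. The quantity $\kappa_1x+\kappa_2y+\kappa_3z$ is
invariant. Consequently, apart from the origin, $\Delta^{\pm}_{\sbar}$ lies in the
half-space $\pm(x+y+z)>0$.
\end{lem}

\begin{proof}
We prove by induction that, in addition,
\begin{equation}\label{eq:markov}
\frac{\kappa_1^2-1}{a}+\frac{\kappa_2^2-1}{b}+\frac{\kappa_3^2-1}{c}
=\kappa_1\kappa_2\kappa_3-1 .
\end{equation}
We use only that $a,b,c\geq2$, so we may assume that we mutate at $A$ and that
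$C\to A\to B$. The arrows at $A$ are reversed, and the multiplicity of $C\to B$
becomes $\kappa_1'=a\kappa_2\kappa_3-\kappa_1$. This is the second root of
\eqref{eq:markov} as an equation in $\kappa_1$. It is positive because
\[
\frac{\kappa_1\kappa_1'}{a}
=\frac{\kappa_2^2-1}{b}+\frac{\kappa_3^2-1}{c}+1-\frac1a>0 .
\]
The label $x$ becomes $-x$. Whatever its sign, $\kappa_2y+\kappa_3z$ increases by
$a\kappa_2\kappa_3x=(\kappa_1+\kappa_1')x$. This proves the invariance. The last
assertion follows because all $\kappa_i$ equal $1$ at the start.
\end{proof}

\subsection{Folding and scattering diagrams.}

A wall of $\fD_{\s}$ is a cone $\mathfrak{d}\subset\gamma^{\perp}$, with
$\gamma\in N^{+}$ primitive, together with a wall-crossing $\exp h(X^{\gamma})$.
Here $h$ is a power series without constant term, and $[X^{\gamma},X^{\gamma'}]$
is a multiple of $\{\gamma,\gamma'\}X^{\gamma+\gamma'}$. The incoming walls are
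the hyperplanes $e_i^{\perp}$, with $h(X)=-\mathrm{Li}_2(-X)$. For $\fD_{\sbar}$
this series is multiplied by the size of the block. Both diagrams are consistent:
a path-ordered product depends only on the endpoints of the path. We need two
general theorems about them.

\begin{enumerate}
\item[(S1)] \emph{Mutation invariance} \cite[Theorem 1.24]{GHKK}. A cluster
transformation $g$ is an automorphism of $\fD_{\s}$ in the following sense. Let
$g$ equal the linear map $L$ on a cone, and let $L^{\vee}$ be the inverse
transpose. Send each wall $(\mathfrak{d},\exp h(X^{\gamma}))$ in that cone to
$(L\mathfrak{d},\exp h(X^{\pm L^{\vee}\gamma}))$, with the sign that makes the
exponent positive. The result is equivalent to $\fD_{\s}$.
\item[(S2)] \emph{The quotient construction} \cite[Section 2]{Z20}. The
path-ordered product of $\fD_{\sbar}$ between two general points of $\Mbar$ is
obtained from that of $\fD_{\s}$ by the substitution
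$X^{\gamma}\mapsto X^{q(\gamma)}$.
\end{enumerate}

By the formula for a mutation, $g$ bends only along walls. Across a wall with
normal $\gamma'$, the map $L^{\vee}$ changes by a transvection
$\gamma\mapsto\gamma+\lambda\{\gamma,\gamma'\}\gamma'$.

\begin{lem}\label{lem:descent}
A cluster transformation $g$ with $g(\Mbar)=\Mbar$ restricts to an automorphism of
$\fD_{\sbar}$ in the sense of {\rm(S1)}.
\end{lem}

\begin{proof}
Let $p$ lie on exactly one rational hyperplane of $\Mbar$. The normals $\gamma$ of
the walls of $\fD_{\s}$ through $p$ have proportional images under $q$. So they
are pairwise orthogonal for the skew form, and their wall-crossings commute. By
consistency, each $\gamma^{\perp}$ carries a single series $h_{\gamma}$ near $p$,
to any finite order. By (S2), the series of $\fD_{\sbar}$ at $p$ is
$\sum_{\gamma}h_{\gamma}(X^{q(\gamma)})$. The same reasoning applies at $g(p)$.

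Orthogonality also shows that $L^{\vee}\gamma$ is the same for all linear pieces
$L$ of $g$ at $p$. Take a piece whose domain meets $\Mbar$ in full dimension. It
restricts to an automorphism $\overline{L}$ of $\Mbar$, with
$qL^{\vee}=\overline{L}^{\vee}q$. By (S1), the series of $\fD_{\sbar}$ at $g(p)$
is $\sum_{\gamma}h_{\gamma}(X^{\pm\overline{L}^{\vee}q(\gamma)})$, as required.
\end{proof}

\subsection{Atlases of cluster tori.}

A torus with principal coefficients has as coordinates the cluster variables
$\xi_i$ and the monomials $X^{e_i}$ (often written $\hat{y}_i$). The wall-crossing
$\exp h(X^{\gamma})$ fixes the principal coefficients and multiplies $\xi^m$ by
$\exp(\langle\gamma,m\rangle X^{\gamma}h'(X^{\gamma}))$.

Let $\mathfrak{p}$ and $\overline{\mathfrak{p}}$ be the path-ordered products from
the positive to the negative orthant for $\s$ and $\sbar$. Suppose that
$\overline{\mathfrak{p}}$ is birational. Attach a torus to every chamber of
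$\Delta^{+}_{\sbar}\cup\Delta^{-}_{\sbar}$ and glue by path-ordered products. By
\cite[Theorem 1.7]{Z20}, the result $\tilde{\mathcal{A}}_{\mathrm{prin},\sbar}$ is
a union of two copies of $\mathcal{A}_{\mathrm{prin},\sbar}$, whose cluster
atlases are indexed by the two fans. The atlases are \emph{non-equivalent} if no
torus of one has the same image as a torus of the other.

\begin{lem}\label{lem:atlas}
If the Donaldson--Thomas transformation of $\mathcal{X}_{\s}$ is cluster, then
$\overline{\mathfrak{p}}$ is birational and the two atlases are non-equivalent.
\end{lem}

\begin{proof}
By hypothesis, $\mathfrak{p}$ is a finite product of maps
$\xi^m\mapsto\xi^m(1+X^{\gamma})^{\pm\langle\gamma,m\rangle}$. So it multiplies
$\xi_i$ by a quotient $F_i$ of polynomials in the $X^{e_j}$ with constant term
$1$. By symmetry, $q(F_i)$ depends only on the block of $i$. Let $d$ be the size
of this block and $\overline{\xi}$ its cluster variable in $\sbar$. The monomials
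$\overline{\xi}^{\,d}$ and $\prod\xi_i$ (over the block) have the same exponent in
$\Mbar$. By (S2), $\overline{\mathfrak{p}}$ multiplies $\overline{\xi}^{\,d}$ by
$q(F_i)^d$, and hence multiplies $\overline{\xi}$ by $q(F_i)$. The same argument
applies to the inverse, so $\overline{\mathfrak{p}}$ is birational.

Take a chamber in each fan. They are distinct by Lemma \ref{lem:markov}, so a
general segment joining them crosses a nontrivial wall. The segment meets each
hyperplane at most once. Therefore the terms of lowest degree on the walls it
crosses have distinct exponents, and they cannot cancel in the path-ordered
product. The gluing map thus multiplies some monomial by a nonconstant series with
constant term $1$. An isomorphism of tori takes monomials to scalar multiples of
monomials, so the two tori have different images.
\end{proof}

\section{Flips and the action of Weyl groups: positive cases}

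Choose two-element subsets $A_0\subset A$, $B_0\subset B$, $C_0\subset C$. We call
their six vertices \emph{inner} and the other vertices \emph{outer}. The inner
vertices span the \emph{octahedron} $A_0\to B_0\to C_0\to A_0$. Write
$y^{+}=\max(y,0)$ and $y^{-}=\min(y,0)$.

\subsection{Fundamental computation: the flip.}\label{sub:flip}

\begin{defn}
The \emph{flip} at $k\in C$ is the following sequence. Mutate at $k$; mutate at
the four vertices of $A_0\cup B_0$ and exchange the names of $A_0$ and $B_0$;
mutate at $k$ again. Flips at vertices of the other blocks are defined by
permuting $A,B,C$ cyclically.
\end{defn}

By the discussion of \eqref{eq:square}, a flip takes $Q$ to itself.

\begin{lem}\label{lem:flip}
Let both vertices of $A_0$ have label $x$, both vertices of $B_0$ label $y$, and
$k\in C$ label $t$. Put $t'=t+2x+2y^{-}$ and assume $t,t'\geq0$. The flip at $k$
changes these labels by
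\[
(x,\ y,\ t)\longmapsto(-y,\ x+2y^{-},\ -t'),
\]
and adds $t$, $t'$, $2y^{+}$ to the other labels in $A$, $B$, $C$ respectively.
\end{lem}

\begin{proof}
Note that $x+t\geq(t+t')/2\geq0$. The first mutation takes place in $Q$ and the
other two stages start from \eqref{eq:square}. The labels after each stage are as
follows, where the last three columns give the total amount added.
\[
\begin{array}{l|ccc|ccc}
 & A_0 & B_0 & k & A\setminus A_0 & B\setminus B_0 & C\setminus\{k\}\\ \hline
\mu_k & x+t & y & -t & t & 0 & 0\\
\text{four mutations, renaming} & -y & -x-t & t' & t & 0 & 2y^{+}\\
\mu_k & -y & x+2y^{-} & -t' & t & t' & 2y^{+}
\end{array}
\]
\end{proof}

Suppose that $A_0,B_0,C_0$ carry the labels $x,y,z$. Under the hypothesis of the
lemma, a flip at an \emph{outer} vertex of $C$ or of $B$ changes them by
\begin{equation}\label{eq:tau}
\tau_C(x,y,z)=(-y,\ x+2y^{-},\ z+2y^{+}),\qquad
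\tau_B(x,y,z)=(z+2x^{-},\ y+2x^{+},\ -x).
\end{equation}
These maps are cluster transformations of the octahedron alone. Indeed, mutating
the octahedron at both vertices of $B_0$ reverses all its arrows and gives the
labels $(x+2y^{-},-y,z+2y^{+})$. Exchanging the names of $A_0$ and $B_0$ then
gives $\tau_C$. The case of $\tau_B$ follows by cyclic symmetry.

\subsection{Factorization of the DT-transformation.}\label{sub:DT}

\begin{thm}\label{thm:DT}
For every seed $\s$ in \eqref{eq:list}, the Donaldson--Thomas transformation of
$\mathcal{X}_{\s}$ is cluster.
\end{thm}

\begin{proof}
Label the inner vertices by $1$ and the outer vertices by a large number $R$. By
Lemma \ref{lem:criterion}, it suffices to make all labels negative. After each
move below, the inner labels are independent of $R$, and each outer label has the
form $uR+\text{constant}$. We call $u$ its \emph{slope}. At the start all slopes
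are $1$.

\emph{Step 1. Make the inner labels negative.} Flip at the two vertices of $C_0$
in turn. Lemma \ref{lem:flip} applies with $(t,t')=(1,3)$ and then $(3,1)$. The
labels of $A_0$, of $B_0$ and of these two vertices change by
\[
(1,1;\,1,1)\longmapsto(-1,1;\,-3,3)\longmapsto(-1,-1;\,-1,-1).
\]
The slopes do not change.

\emph{Step 2. Make the slopes negative.} Let $k$ be an outer vertex of slope
$u>0$. Then $t$ and $t'$ both have slope $u$, so Lemma \ref{lem:flip} applies for
large $R$. The flip at $k$ replaces $u$ by $-u$, adds $u$ to the slopes in the
other blocks, and leaves the remaining slopes unchanged. This is the move of the
numbers game on the graph spanned by the outer vertices.

In type $\mathbf{D}_n$ all outer vertices lie in $C$, and we flip at each of them
once. In type $\mathbf{E}_n$ there is one outer vertex in $B$, of slope $u$, and
there are $r=n-5$ in $C$, of common slope $v$. We alternately flip at all those in
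$C$, which gives $(u,v)\mapsto(u+rv,-v)$, and at the one in $B$, which gives
$(u,v)\mapsto(-u,u+v)$:
\begin{equation}\label{eq:game}
\begin{aligned}
r=1:\quad&(1,1)\to(2,-1)\to(-2,1)\to(-1,-1),\\
r=2:\quad&(1,1)\to(3,-1)\to(-3,2)\to(1,-2)\to(-1,-1),\\
r=3:\quad&(1,1)\to(4,-1)\to(-4,3)\to(5,-3)\to(-5,2)\to(1,-2)\to(-1,-1).
\end{aligned}
\end{equation}
Every flip is at a vertex of positive slope, and all slopes end at $-1$.

\emph{Step 3. Restore the inner labels.} By \eqref{eq:tau}, Step 2 has changed the
inner labels by a cluster transformation of the octahedron, which does not depend
on $R$. Perform the mutations of its inverse inside $Q$. The effect of a mutation
at an inner vertex on the inner arrows and labels is determined by those arrows
and labels. So all inner labels return to $-1$. Each of these mutations adds a
multiple of an inner label to each outer label, so the slopes stay at $-1$. For
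large $R$, all labels are now negative.
\end{proof}

\begin{rem}
For $a=2$ and any $b,c\geq2$, the outer vertices span the complete bipartite graph
$K_{b-2,c-2}$. It is a union of Dynkin diagrams exactly when $(b-2)(c-2)<4$, that
is, when $\frac1a+\frac1b+\frac1c>1$. The positivity of $(Y,D)$ thus enters the
proof as the reason why the game in Step 2 ends.
\end{rem}

\subsection{Comparison with the Weyl group.}

\begin{prop}\label{prop:w}
Let $w\in W$ satisfy $w\omega=-\omega$. Then $\DT=\nu\circ w$, where $\nu$
consists of block mutations followed by a renaming. In type $\mathbf{D}_n$ there
are $n-4$ block mutations, alternately at $A$ and $B$. In type $\mathbf{E}_6$
there is one, at $A$. In types $\mathbf{E}_7$ and $\mathbf{E}_8$ there are none.
\end{prop}

\begin{proof}
If $A_0=\{i,i'\}$ and $B_0=\{j,j'\}$, the flip at $k\in C$ is
$r_{ijk}\,r_{i'j'k}$. So by Lemma \ref{lem:weyl}, Steps 1 and 2 together are the
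action of an element $w_1\in W$. Let $\nu$ be Step 3 followed by the renaming of
Lemma \ref{lem:criterion}, so that $\DT=\nu\circ w_1$.

In type $\mathbf{D}_n$, Step 3 undoes $\tau_C^{\,n-4}$ by mutating alternately at
$A_0=A$ and $B_0=B$. In type $\mathbf{E}_n$, we follow the inner labels through
\eqref{eq:game}, applying $\tau_C^{\,r}$ and $\tau_B$ alternately to
$o=(-1,-1,-1)$:
\[
\begin{aligned}
r=1:\quad&o\to(1,-3,-1)\to o\to(1,-3,-1),\\
r=2:\quad&o\to(3,-5,-1)\to(-1,1,-3)\to(1,-3,-1)\to o,\\
r=3:\quad&o\to(5,-7,-1)\to(-1,3,-5)\to(5,-9,1)\to(1,1,-5)\to(1,-3,-1)\to o.
\end{aligned}
\]
So Step 3 can be replaced by the block mutation at $A$ when $r=1$, and omitted
when $r=2,3$. This proves the assertion for $w_1$.

By Lemma \ref{lem:markov}, the renaming in $\nu$ is an isomorphism between
triangles of blocks, so $\nu$ preserves $\Mbar$ and the function $x+y+z$. Hence
$w_1(1,1,1)=\nu^{-1}(-1,-1,-1)$ is a point of $\Mbar$ with sum $-1$. Restricting
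to $K$ gives $w_1\omega=-\omega$. Therefore $w_1=w\pi$ with $\pi\in\Pi$. By (F3),
$\DT$ commutes with $\Pi$, so $\DT=\pi\circ\nu\circ w$.
\end{proof}

\begin{lem}\label{lem:zhou}
The longest element $w_0$ of $W$ and the element $\mathbf{w}$ of \cite{Z19} both
send $\omega$ to $-\omega$.
\end{lem}

\begin{proof}
The map $-w_0$ is a diagram automorphism, so it fixes the trivalent node. In type
$\mathbf{D}_n$, the element $\mathbf{w}$ is defined as the product of the flips at
all vertices of $C$. This is the element $w_1$ above, if we take for $C_0$ the
first two vertices flipped. In type $\mathbf{E}_n$, it is defined in
\cite[Section 4.3]{Z19} as the product of the reflections in a list of pairwise
orthogonal roots, so it negates their span. In the notation used there, this span
contains $\sum\alpha_i$ for $n=6,7$ and $3\alpha+\sum\beta_i$ for $n=8$. These
classes are $6$, $12$ and $30$ times
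\[
l-\frac1a\sum_{i\in A}E_i-\frac1b\sum_{j\in B}E_j-\frac1c\sum_{k\in C}E_k .
\]
This class is $\Pi$-invariant, so the intersection form identifies it with a
nonzero multiple of $\omega$.
\end{proof}

\subsection{Application to the folded seed.}

\begin{thm}\label{thm:fold}
Let $w\in W$ satisfy $w\omega=-\omega$. The subfans $\Delta^{+}_{\sbar}$ and
$\Delta^{-}_{\sbar}$ meet only at the origin. The action of $w$ on $\fD_{\s}$
induces an involution of $\fD_{\sbar}$ which exchanges them. They define
non-equivalent atlases of cluster tori on
$\tilde{\mathcal{A}}_{\mathrm{prin},\sbar}$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lem:markov}. The last follows from Theorem
\ref{thm:DT} and Lemma \ref{lem:atlas}.

Write $w=\nu^{-1}\circ\DT$ as in Proposition \ref{prop:w}. Both factors preserve
$\Mbar$, the second because it commutes with $\Pi$. By Lemma \ref{lem:descent},
$w$ restricts to an automorphism of $\fD_{\sbar}$. It is an involution because
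$w^2$ fixes $\omega$ and so lies in $\Pi$. It sends $\mathcal{C}^{+}_{\sbar}$ to
$\nu^{-1}(\mathcal{C}^{-}_{\sbar})$, which is a chamber of $\Delta^{-}_{\sbar}$.
An automorphism permutes the chambers and preserves adjacency across facets. Hence
$w$ maps $\Delta^{+}_{\sbar}$ onto $\Delta^{-}_{\sbar}$, and, being an involution,
it exchanges the two.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[BBH]{BBH} A.~Beineke, T.~Br\"ustle and L.~Hille, \emph{Cluster-cyclic
quivers with three vertices and the Markov equation}, Algebr. Represent. Theory
\textbf{14} (2011), 97--112.

\bibitem[BDP]{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin, \emph{On maximal
green sequences}, Int. Math. Res. Not. (2014), 4547--4586.

\bibitem[CD]{CD} S.~Cecotti and M.~Del Zotto, \emph{The BPS spectrum of the 4d
$\mathcal{N}=2$ SCFT's $H_1,H_2,D_4,E_6,E_7,E_8$}, arXiv:1304.0614.

\bibitem[DM]{DM} M.~Del Zotto and R.~Moscrop, \emph{BPS states and the flow of
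renormalization}, arXiv:2612.49049.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
potentials and their representations II: applications to cluster algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FG]{FG} C.~Fu and S.~Geng, \emph{On maximal green sequence for quivers
arising from weighted projective lines}, arXiv:2106.06985.

\bibitem[GS]{GS} A.~Goncharov and L.~Shen, \emph{Donaldson--Thomas transformations
of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018), 225--348.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of
cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich,
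\emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31}
(2018), 497--608.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem[Ke]{Ke} B.~Keller, \emph{Cluster algebras and derived categories}, in
Derived categories in algebraic geometry, Eur. Math. Soc., 2012; arXiv:1202.4161.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures,
motivic Donaldson--Thomas invariants and cluster transformations},
arXiv:0811.2435.

\bibitem[Ma]{Ma} T.~Mandel, \emph{Classification of rank 2 cluster varieties},
SIGMA \textbf{15} (2019), 042.

\bibitem[MOT]{MOT} T.~Masuda, N.~Okubo and T.~Tsuda, \emph{Birational Weyl group
actions and $q$-Painlev\'e equations via mutation combinatorics in cluster
algebras}, arXiv:2303.06704.

\bibitem[Mo]{Mo} S.~Mozes, \emph{Reflection processes on graphs and Weyl groups},
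J. Combin. Theory Ser. A \textbf{53} (1990), 128--142.

\bibitem[Mu]{Mu} G.~Muller, \emph{The existence of a maximal green sequence is not
invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016), P2.47.

\bibitem[Z19]{Z19} Y.~Zhou, \emph{Weyl groups and cluster structures of families
of log Calabi--Yau surfaces}, arXiv:1910.05762.

\bibitem[Z20]{Z20} Y.~Zhou, \emph{Cluster structures and subfans in scattering
diagrams}, SIGMA \textbf{16} (2020), 013.

\end{thebibliography}

\end{document}
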